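\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Non-trivial families of $K3$ surfaces from a flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baraglia's theorem that the fundamental group of the diffeomorphism group of a $K3$ surface has a free abelian direct summand of countably infinite rank. The summand is generated by conjugates of one explicit loop, obtained by applying the Kummer construction to the twistor sphere of a flat $4$-torus. The proof uses families Seiberg--Witten invariants, but needs no Einstein metrics, no Torelli theorem and no gluing formula.
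\end{abstract}

\maketitle

\section{Introduction}

For a closed smooth manifold $M$, let $\Diff_0(M)$ be the identity component of its diffeomorphism group. The finiteness properties of $\pi_1(\Diff_0(M))$ set dimension four apart (see \cite{kon} for a survey).

\begin{itemize}
\item Bustamante--Krannich--Kupers proved that this group is finitely generated when $M$ has even dimension at least $6$ and $\pi_1(M)$ is finite \cite{bkk}.
\item Baraglia proved that it has a free summand of infinite rank when $M$ is a $K3$ surface \cite{bar}.
\item Lin found a second proof, which applies to many other $4$-manifolds containing spheres of self-intersection $-2$ \cite{lin}.
\item Auckly--Ruberman found such summands, for other $4$-manifolds, in the higher homotopy groups as well \cite{ar}.
\end{itemize}

The purpose of this paper is to give a simpler proof of Baraglia's theorem.

\begin{theorem}[Baraglia]\label{thm:main}
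If $X$ is a $K3$ surface, then $\pi_1(\Diff_0(X))$ has a direct summand which is free abelian of countably infinite rank.
\end{theorem}

The proof in \cite{bar} takes its loops from the moduli space of Einstein metrics on $X$. It therefore rests on Yau's theorem, the global Torelli theorem, the surjectivity of the period map and the Ebin slice theorem. It also needs a lengthy study of chambers to show that each loop has only finitely many non-zero invariants. The proof in \cite{lin} rests on a gluing formula for families, established there using monopole Floer homology.

Our argument runs as follows. Realise $X$ as the Kummer surface of a product of two elliptic curves. Let $\delta$ be the class of an exceptional curve and $\nu$ the class of an elliptic fibre. The classes $\alpha_n = \delta + n\nu$ have square $-2$, so the Seiberg--Witten equations with first Chern class $2\alpha_n$ have expected dimension zero on a family over $S^2$. Because $\nu^2 = 0$, the self-dual part of $\nu$ is non-zero for every metric, and this singles out a chamber. Counting solutions in that chamber gives homomorphisms
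\[
sw_n : \pi_1(\Diff_0(X)) \to \Z, \qquad n \in \Z.
\]
The classes $\alpha_n$ go to infinity in the very direction that defines the chamber. This makes it immediate that $sw_n$ vanishes on a given loop once $n$ is large.

Now let the complex structure on the torus run through the $2$-sphere of those compatible with its flat metric and orientation. The resulting Kummer surfaces form a family over $S^2$, and so define a class $h \in \pi_1(\Diff_0(X))$. A product $f$ of Dehn twists takes each $\alpha_n$ to $\alpha_{n+1}$, and we put $h_m = f^m h f^{-m}$.

\begin{theorem}\label{thm:comp}
For all $m,n \in \Z$,
\[
sw_n(h_m) = \begin{cases} \pm 1 & \text{if } n = m, \\ 0 & \text{if } n \neq m. \end{cases}
\]
\end{theorem}

The classes $h_0, h_1, h_2, \dots$ are then a basis for the summand in Theorem \ref{thm:main}.

The way in which the loops are detected is taken from \cite{bar}: one finds metrics for which the unperturbed equations have no solutions, and the wall crossing formula then expresses the invariant as a mapping degree. The use of the a priori curvature bound to obtain finiteness is also from \cite{bar}. Several other ideas have precedents. Wall crossing for hyperk\"ahler $2$-spheres was studied by Li--Liu \cite{ll}. K\"ahler families were used to compute families invariants by Kronheimer \cite{kr} and Smirnov \cite{sm1,sm2}. Resolving a quotient singularity with a varying complex structure is the construction of the ADE families in \cite{lin}, where it is credited to Kronheimer; our family does this at sixteen points at once, and we claim no novelty for the family itself. Producing infinitely many classes of square $-2$ by Dehn twists is standard, see for instance \cite{me}. Our contribution is to observe that this one family, with a K\"ahler metric written down by hand, can replace the Einstein moduli space, and that the null class $\nu$ removes the difficulty with chambers. We do not reprove the supplementary results of \cite{bar}, such as the splitting of the whole second homotopy group of that moduli space.

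In \S\ref{sec:sw} we state the standard facts that we need from Seiberg--Witten theory and construct the homomorphisms $sw_n$. In \S\ref{sec:kum} we construct $h$ and $f$ and prove Theorems \ref{thm:comp} and \ref{thm:main}.

\section{The families invariant in the chamber of a null class}\label{sec:sw}

Throughout, $X$ is the oriented smooth $4$-manifold underlying a $K3$ surface. It is simply-connected and spin, with $b^+(X) = 3$ and signature $-16$. We identify $H_2(X;\Z)$ with $H^2(X;\Z)$ and fix a homology orientation.

Let $P$ be a closed $3$-ball with two disjoint small open balls removed from its interior, and let $B$ be either $S^2$ or $P$. By a \emph{family} we mean a smooth fibre bundle $E \to B$ whose fibre over a basepoint is identified with $X$. As $B$ is simply-connected, every fibre is then identified with $X$ up to isotopy. The clutching construction $k \mapsto E_k$ is a bijection from the abelian group $\pi_1(\Diff_0(X)) = \pi_2(B\Diff(X))$ to the isomorphism classes of families over $S^2$. (By \cite{mw}, one need not distinguish smooth from continuous $\Diff(X)$-bundles.)

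Let $\alpha \in H^2(X;\Z)$ satisfy $\alpha^2 = -2$, and take the spin$^c$-structure on $X$ with first Chern class $2\alpha$. Its Dirac operator has complex index $(-8+16)/8 = 1$, so the Seiberg--Witten moduli space of $X$ has expected dimension $2 - 1 - 3 = -2$. For a family $E \to B$, the Serre spectral sequence shows that $H^3(E;\Z) = 0$ and that
\[
0 \to H^2(B;\Z) \to H^2(E;\Z) \to H^2(X;\Z) \to 0
\]
is exact. Hence the spin$^c$-structure extends to the vertical tangent bundle, uniquely up to twisting by a line bundle from $B$. Such a twist acts on each fibre by constant gauge transformations, so it does not affect the moduli spaces below.

Let $g$ be a fibrewise metric on $E$ and $\mathcal{H}^+ \to B$ the rank $3$ bundle of self-dual harmonic forms. A class $x \in H^2(X;\R)$ defines a section $x^+$ of $\mathcal{H}^+$, the self-dual part of its harmonic representative. Given a fibrewise self-dual $2$-form $\eta$, consider on each fibre the equations
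\begin{equation}\label{equ:sw}
D_A \psi = 0, \qquad F_A^+ + 4\pi i \eta = \sigma(\psi),
\end{equation}
where $A$ is a connection on the determinant line, $\psi$ is a positive spinor and $\sigma$ is the usual quadratic map. The harmonic part of $iF_A^+$ is $4\pi\alpha^+$. Solutions with $\psi = 0$ occur exactly over the zeros of the section
\[
w = \alpha^+ - (\text{harmonic part of } \eta)
\]
of $\mathcal{H}^+$. Suppose that $B = S^2$ and that $w$ is nowhere zero. After a small generic change of $\eta$, the solutions on all the fibres form, modulo gauge, a finite set of signed points. Their signed count is the \emph{families Seiberg--Witten invariant} $SW(E,\alpha,w) \in \Z$. It has the following standard properties \cite{ll,bk}.

\begin{enumerate}
\item[(SW1)] It is unchanged by deformations of $(g,\eta)$ during which $w$ stays nowhere zero. It vanishes if \eqref{equ:sw} has no solution on any fibre.
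\item[(SW2)] If $E$, $g$ and $\eta$ are defined over $P$ and $w$ is nowhere zero, then the invariant of the outer boundary sphere is the sum of the invariants of the two inner ones. Here all three spheres have their standard orientations in $\R^3$.
\item[(SW3)] If $w_0, w_1$ are nowhere zero sections of $\mathcal{H}^+ \to S^2$, regarded as maps $S^2 \to \R^3 \setminus \{0\}$ by means of a trivialisation, then
\[
SW(E,\alpha,w_1) - SW(E,\alpha,w_0) = \pm(\deg w_1 - \deg w_0).
\]
\end{enumerate}

The deformation invariance in (SW1), and (SW2), both come from counting the boundary points of a compact oriented $1$-dimensional moduli space. Property (SW3) is the wall crossing formula of Li--Liu \cite[\S 4]{ll} in its simplest case, where $b_1 = 0$ and the Dirac index is $1$. It is also the case $m=0$, $d=1$ of \cite[Corollary 5.5]{bk}.

Now fix classes $\delta, \nu \in H^2(X;\Z)$ with
\begin{equation}\label{equ:classes}
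\delta^2 = -2, \qquad \nu^2 = \delta \cdot \nu = 0, \qquad \nu \neq 0,
\end{equation}
and put $\alpha_n = \delta + n\nu$, so that $\alpha_n^2 = -2$. A non-zero anti-self-dual class has negative square. Therefore $\nu^+$ is nowhere zero, for every family and every fibrewise metric.

\begin{definition}
For $n \in \Z$ and $k \in \pi_1(\Diff_0(X))$, let
\[
sw_n(k) = SW(E_k, \alpha_n, \nu^+).
\]
In other words, we take any fibrewise metric and the perturbation $\eta = (\alpha_n - \nu)^+$. Fibrewise metrics form a convex set, so by (SW1) the choice of metric is immaterial.
\end{definition}

\begin{theorem}\label{thm:hom}
The maps $sw_n$ with $n \ge 0$ are the components of a homomorphism
\[
sw : \pi_1(\Diff_0(X)) \to \bigoplus_{n \ge 0} \Z.
\]
\end{theorem}
\begin{proof}
Let $k,k' \in \pi_1(\Diff_0(X))$. Since $P \simeq S^2 \vee S^2$, there is a family over $P$ which restricts to $E_k$ and $E_{k'}$ on the inner spheres, and hence to $E_{k+k'}$ on the outer sphere. Applying (SW2) with $w = \nu^+$ gives $sw_n(k+k') = sw_n(k) + sw_n(k')$.

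It remains to show that, for fixed $k$, we have $sw_n(k) = 0$ when $n$ is large. Fix a fibrewise metric on $E_k$. For a solution of \eqref{equ:sw} with $\eta = 0$, the Weitzenb\"ock formula bounds $|F_A^+|$ by a universal multiple of the maximum of the absolute value of the scalar curvature \cite[\S 5.2]{mor}. As $E_k$ is compact, there is a constant $C$, independent of $n$, such that $\|\alpha_n^+\|_{L^2} \le C$ on any fibre carrying such a solution for $\alpha_n$. On the other hand, $\|\nu^+\|_{L^2}$ has a positive minimum on $S^2$. So for large $n$ we have, on every fibre,
\[
\| t\delta^+ + n\nu^+ \|_{L^2} > C \quad \text{for all } t \in [0,1].
\]
Taking $t = 1$ shows that the equations with $\eta = 0$ have no solutions. Letting $t$ vary shows that $\alpha_n^+$ is homotopic to $n\nu^+$, and so to $\nu^+$, through nowhere zero sections. By (SW1), $sw_n(k) = SW(E_k,\alpha_n,\alpha_n^+) = 0$.
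\end{proof}

\begin{proposition}\label{prop:conj}
Let $f$ be an orientation preserving diffeomorphism of $X$ with $f_*\nu = \nu$ and $f_*\delta = \delta + \nu$. Then $sw_{n+1}(fkf^{-1}) = \pm sw_n(k)$ for all $n$ and $k$.
\end{proposition}
\begin{proof}
Applying $f$ to the fibres over each hemisphere gives a bundle isomorphism $E_k \to E_{fkf^{-1}}$. It takes $\alpha_n$ to $\alpha_{n+1}$ and $\nu$ to $\nu$, so it identifies the two moduli spaces. The sign records the effect of $f$ on the homology orientation.
\end{proof}

The following well-known fact is the reason that Ricci flat metrics will not be needed.

\begin{lemma}\label{lem:van}
For a K\"ahler metric on a $K3$ surface, every solution of \eqref{equ:sw} with $\eta = 0$ has $\psi = 0$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the K\"ahler form. The canonical bundle $K$ is trivial, so the positive spinor bundle is $L \oplus (\Lambda^{0,2} \otimes L)$ with $c_1(L) = \alpha$. Write $\psi = (\psi_0,\psi_2)$ accordingly. We use Witten's description of the solutions on a K\"ahler surface (\cite[\S 4]{wit}, \cite[\S 7.2]{mor}): the connection makes $L$ holomorphic; $\psi_0$ and $\overline{\psi}_2$ are holomorphic sections of $L$ and $K \otimes L^{-1} \cong L^{-1}$; at least one of them is zero; and $\deg L = \alpha \cdot [\kappa]$ is a positive multiple of $\|\psi_2\|_{L^2}^2 - \|\psi_0\|_{L^2}^2$. If either section were non-zero, it would be a non-zero holomorphic section of a line bundle of negative degree, which is impossible.
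\end{proof}

\section{The Kummer family}\label{sec:kum}

Let $T = \R^4/\Z^4$ with its standard flat metric. Let $\Lambda^+ \cong \R^3$ be the space of constant self-dual $2$-forms, with inner product scaled so that
\[
\omega_0 = dx_1 \wedge dx_2 + dx_3 \wedge dx_4
\]
has length $1$. Each $\omega$ in the unit sphere $S^2 = SO(4)/U(2)$ of $\Lambda^+$ is the K\"ahler form of a constant orthogonal complex structure $J_\omega$. The real parts of the constant $(2,0)$-forms of $J_\omega$ make up the plane $\omega^\perp \subset \Lambda^+$. For $\omega_0$ we have the complex coordinates $z_1 = x_1 + ix_2$ and $z_2 = x_3 + ix_4$.

Let $X_\omega$ be the Kummer surface of $(T,J_\omega)$, that is, the minimal resolution of the sixteen singular points of $T/\{\pm 1\}$. It is a $K3$ surface, whose holomorphic $2$-forms are induced by the constant $(2,0)$-forms on $T$ \cite[Chapter 1]{huy}. All $K3$ surfaces are diffeomorphic \cite[Chapter 7]{huy}, so we may take $X = X_{\omega_0}$. Let $U \subset T/\{\pm 1\}$ be the set of points at distance more than $1/5$ from the singular points. It is an open subset of every $X_\omega$.

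\begin{lemma}\label{lem:fam}
The surfaces $X_\omega$ are the fibres of a smooth family $E_{Kum} \to S^2$ containing the product family $S^2 \times U$. There is a fibrewise K\"ahler metric on $E_{Kum}$ which equals the flat metric on $U$ and gives every exceptional curve the same area $a$, where $0 < a < 1$.
\end{lemma}
\begin{proof}
The resolution $N$ of $\C^2/\{\pm 1\}$ is covered by the chart $(u,v) = (z_2/z_1, z_1^2)$ and the chart obtained by exchanging $z_1$ and $z_2$. In the first chart the exceptional curve is $\{v = 0\}$. The action of $U(2)$ lifts to $N$.

Let $\epsilon = 1/100$. Choose a smooth function $\Phi : \R \to \R$ with $\Phi' > 0$, $\Phi'' > 0$ and
\[
\Phi'(t) = \epsilon + e^{2t} \ \text{ for } t \ll 0, \qquad \Phi'(t) = e^t \ \text{ for } e^t \ge 1/25.
\]
This is possible because $\epsilon < 1/25$. On the complement of the exceptional curve, define the closed $U(2)$-invariant $(1,1)$-form
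\[
\kappa = \tfrac{i}{2}\, \partial\overline{\partial}\, \Phi(\log |z|^2).
\]
At the point $(r,0)$, $r > 0$, it equals $\frac{i}{2r^2}(\Phi''\, dz_1 \wedge d\overline{z}_1 + \Phi'\, dz_2 \wedge d\overline{z}_2)$. So $\kappa$ is positive, and it is the flat K\"ahler form for $|z| \ge 1/5$. Since $|z|^2 = |v|(1+|u|^2)$, near the exceptional curve we have
\[
\kappa = \tfrac{i}{2}\, \partial\overline{\partial} \left( \epsilon \log(1+|u|^2) + \tfrac{1}{2}|v|^2(1+|u|^2)^2 \right).
\]
This extends smoothly and positively across $\{v = 0\}$, and likewise in the other chart. Thus $\kappa$ is a K\"ahler form on $N$, and the exceptional curve has area $a = \pi\epsilon < 1$.

The smooth bundle $SO(4) \times_{U(2)} N \to S^2$ now has a fibrewise K\"ahler metric. Away from the exceptional curves, the map $[\gamma,z] \mapsto (\gamma\omega_0, \pm\gamma z)$ identifies it with $S^2 \times (\R^4 \setminus \{0\})/\{\pm 1\}$. Under this identification the fibre over $\omega$ has complex structure $J_\omega$, and its metric is the Euclidean one for $|z| \ge 1/5$. Using the part $|z| < 1/4$ of this bundle to resolve each singular point of $T/\{\pm 1\}$ gives the required family and metric.
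\end{proof}

\begin{definition}
Let $h \in \pi_1(\Diff_0(X))$ be the class with $E_h \cong E_{Kum}$, where the basepoint of $S^2$ is $\omega_0$.
\end{definition}

We next choose $\delta$ and $\nu$. The curve $\{z_2 = 0\} \subset T$ contains four of the fixed points of $-1$. Let $C_1, \dots, C_4 \subset X$ be the corresponding exceptional curves, and let $C_0$ be the proper transform of $\{z_2 = 0\}/\{\pm 1\}$, given in the chart above by $\{u = 0\}$. These five curves are smooth and rational, so they have square $-2$ by adjunction. The curves $C_1, \dots, C_4$ are disjoint, and each meets $C_0$ transversally in one point.

The coordinate $z_2$ induces a holomorphic map $X \to (\C/\Z[i])/\{\pm 1\} \cong \mathbb{CP}^1$. The torus $\Sigma = \{ z_2 = (1+i)/4 \}$ embeds in $U$ as a regular fibre of this map. The local coordinate $z_2^2$ on the base pulls back to $u^2v$, so the fibre over $0$ is $2C_0 + C_1 + \dots + C_4$. Writing $C_j$ also for the homology class, we set
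\[
\delta = C_1, \qquad \nu = [\Sigma] = 2C_0 + C_1 + C_2 + C_3 + C_4.
\]
Then $\nu \cdot C_j = 0$ for $0 \le j \le 4$, and $\nu \neq 0$ because $\Sigma$ is a complex curve in a K\"ahler surface. So \eqref{equ:classes} holds.

\begin{lemma}\label{lem:shift}
There is an orientation preserving diffeomorphism $f$ of $X$ with $f_*\nu = \nu$ and $f_*\delta = \delta + \nu$.
\end{lemma}
\begin{proof}
The sphere $C_j$ has a neighbourhood diffeomorphic to $T^*S^2$. This supports a Dehn twist $\tau_j$, which acts on homology by the reflection $x \mapsto x + (x \cdot C_j)C_j$ (see \cite{sei}). Each $\tau_j$ fixes $\nu$. With $\rho = \tau_1\tau_2\tau_3\tau_4$ we find
\[
C_1 \overset{\tau_0}{\longmapsto} C_0 + C_1 \overset{\rho}{\longmapsto} C_0 + C_2 + C_3 + C_4 \overset{\tau_0}{\longmapsto} \nu - C_1 \overset{\rho}{\longmapsto} \nu + C_1.
\]
So we may take $f = (\rho\tau_0)^2$.
\end{proof}

As in the introduction, let $h_m = f^m h f^{-m}$.

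\begin{proof}[Proof of Theorem \ref{thm:comp}]
By Proposition \ref{prop:conj}, $sw_n(h_m) = \pm sw_{n-m}(h)$. So we may assume $m = 0$ and work on $E_{Kum}$, with the metric of Lemma \ref{lem:fam}.

The self-dual harmonic forms on the K\"ahler surface $X_\omega$ are spanned by the K\"ahler form and the real parts of the holomorphic $2$-forms. On $U$ these restrict to $\omega$ and to the elements of $\omega^\perp$ respectively. Hence restriction to $U$ is an isomorphism of vector bundles $\mathcal{H}^+ \to S^2 \times \Lambda^+$. Let $\theta_\omega$ be the self-dual harmonic form on $X_\omega$ which restricts to $\theta \in \Lambda^+$.

By continuity, in every fibre $X_\omega$ the class $\delta$ is represented by an exceptional curve with its complex orientation, and $\nu$ is represented by the fixed torus $\Sigma \subset U$, oriented by $dx_1 \wedge dx_2$. Holomorphic $2$-forms vanish on complex curves, so
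\[
\int_\delta \theta_\omega = a \langle \omega, \theta \rangle, \qquad \int_\nu \theta_\omega = \int_\Sigma \theta = \langle \omega_0, \theta \rangle.
\]
We use the dual trivialisation of $\mathcal{H}^+$, which sends a form $\xi$ on $X_\omega$ to the vector in $\Lambda^+$ representing the functional $\theta \mapsto \int_{X_\omega} \xi \wedge \theta_\omega$. In this trivialisation the two formulas give
\[
\nu^+(\omega) = \omega_0, \qquad \alpha_n^+(\omega) = a\,\omega + n\,\omega_0.
\]
Thus $\nu^+$ has degree $0$, while $\alpha_n^+$ parametrises the sphere of radius $a$ centred at $n\omega_0$. Since $0 < a < 1$, this sphere misses the origin, and encloses it only when $n = 0$. So $\deg \alpha_n^+$ is $1$ for $n = 0$ and $0$ otherwise.

Now consider \eqref{equ:sw} for $\alpha_n$ with $\eta = 0$, so that $w = \alpha_n^+$. There are no solutions with $\psi = 0$, because $w$ is nowhere zero. There are no others, by Lemma \ref{lem:van}. Hence $SW(E_{Kum},\alpha_n,\alpha_n^+) = 0$, and (SW3) gives
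\[
sw_n(h) = SW(E_{Kum},\alpha_n,\nu^+) = \pm \deg \alpha_n^+. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:comp}, the homomorphism $sw$ of Theorem \ref{thm:hom} sends $h_0, h_1, h_2, \dots$ to a basis of $\bigoplus_{n \ge 0} \Z$. Since $\pi_1(\Diff_0(X))$ is abelian, these classes are a basis of a free abelian subgroup, and
\[
\pi_1(\Diff_0(X)) = \ker(sw) \oplus \bigoplus_{m \ge 0} \Z h_m. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar} D. Auckly and D. Ruberman, \emph{Families of diffeomorphisms, embeddings, and positive scalar curvature metrics via Seiberg--Witten theory}, arXiv:2501.11892.

\bibitem{bar} D. Baraglia, \emph{Non-trivial smooth families of $K3$ surfaces}, arXiv:2102.06354.

\bibitem{bk} D. Baraglia and H. Konno, \emph{On the Bauer--Furuta and Seiberg--Witten invariants of families of $4$-manifolds}, J. Topol. \textbf{15} (2022), 505--586.

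\bibitem{bkk} M. Bustamante, M. Krannich and A. Kupers, \emph{Finiteness properties of automorphism spaces of manifolds with finite fundamental group}, Math. Ann. \textbf{388} (2024).

\bibitem{huy} D. Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge Studies in Advanced Mathematics 158, Cambridge University Press, 2016.

\bibitem{kon} H. Konno, \emph{Diffeomorphism groups and gauge theory for families}, arXiv:2604.15087.

\bibitem{kr} P. B. Kronheimer, \emph{Some non-trivial families of symplectic structures}, preprint.

\bibitem{ll} T.-J. Li and A.-K. Liu, \emph{Family Seiberg--Witten invariants and wall crossing formulas}, Comm. Anal. Geom. \textbf{9} (2001), 777--823.

\bibitem{lin} J. Lin, \emph{The family Seiberg--Witten invariant and nonsymplectic loops of diffeomorphisms}, arXiv:2208.12082.

\bibitem{mor} J. W. Morgan, \emph{The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Mathematical Notes 44, Princeton University Press, 1996.

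\bibitem{mw} C. M\"uller and C. Wockel, \emph{Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group}, Adv. Geom. \textbf{9} (2009), 605--626.

\bibitem{me} J. Mu\~noz-Ech\'aniz, \emph{Configurations of Lagrangian spheres in $K3$ surfaces}, arXiv:2507.15039.

\bibitem{sei} P. Seidel, \emph{Lectures on four-dimensional Dehn twists}, Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008, 231--267.

\bibitem{sm1} G. Smirnov, \emph{From flops to diffeomorphism groups}, Geom. Topol. \textbf{26} (2022), 875--898.

\bibitem{sm2} G. Smirnov, \emph{Symplectic mapping class groups of $K3$ surfaces and Seiberg--Witten invariants}, Geom. Funct. Anal. \textbf{32} (2022), 280--301.

\bibitem{wit} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
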